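# The computational complexity of empirical Bayes methods and Bayesian sensitivity analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider priors $\nu_h$ indexed by a $p$-dimensional hyperparameter, in a model of size $n$ whose posteriors can be sampled. We determine, up to constants, how many posterior draws are needed to estimate all the Bayes factors simultaneously to relative error $\varepsilon$. The number is $\varepsilon^{-2}$ times $n$ for $p=1$, $n\log^2 n$ for $p=2$, and $n^{p/2}\log n$ for $p\ge3$. For a family of posterior expectations it is $\varepsilon^{-2}n^{p/2}\log n$. The upper bounds allow multimodal posteriors and phase transitions. The lower bounds apply to every adaptive procedure and hold in every regular model. Simulation points fixed in advance can require order $\varepsilon^{-2}n^p$ draws. We also treat the design problem posed by Buta and Doss (2011). For independent draws and a free number of simulation points, we find the order of its optimal value in regular models, and we show that it can be solved to any prescribed accuracy in polynomial time.

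## 1. Introduction

Suppose that the data give rise to a likelihood $L(\theta)$, and that the prior is to be taken from a family $\{\nu_h,\ h\in\mathcal H\}$. Empirical Bayes methods require the marginal likelihood $m_h=\int L(\theta)\nu_h(\theta)\,d\theta$ as a function of $h$, up to a constant factor. Sensitivity analysis requires a posterior expectation $E_hf$ as a function of $h$. Buta and Doss (2011) estimate both functions from posterior samples taken at finitely many *skeleton points*, and prove central limit theorems in which the model and the skeleton are fixed. Two questions remain:

(A) How many posterior draws does the best possible method need, and how does this number grow with the size of the model and the dimension of $h$?

(B) Where should the skeleton points be placed?

Buta and Doss formulate (B) as the minimization of the largest asymptotic variance over $\mathcal H$. They call this the design problem, judge it hopeless in general, and propose an informal iteration in its place.

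Their leading example shows what is at stake. In Bayesian variable selection with $q$ predictors, $h=(w,g)$ consists of an inclusion probability and the scale of Zellner's prior, and $m_h$ is a sum over $2^q$ regression models. As $q$ grows, the posteriors at two fixed values of $h$ typically become almost mutually singular. The skeleton must therefore grow with $q$, and errors accumulate as Bayes factors are passed from one skeleton point to the next. Moreover, the posterior may change abruptly across a curve in $\mathcal H$ whose position depends on the data.

We answer (A) and (B) for hyperparameters of any fixed dimension $p$. Let $n$ be the size of the model, in a sense made precise in Section 2; in a hierarchical model it is of the order of the number of latent units. The following orders are attained under weak conditions, and cannot be improved in any regular model.

| | $p=1$ | $p=2$ | $p\ge3$ |
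|---|---|---|---|
| Draws for all Bayes factors | $\varepsilon^{-2}n$ | $\varepsilon^{-2}n\log^2n$ | $\varepsilon^{-2}n^{p/2}\log n$ |
| Draws for all posterior expectations | $\varepsilon^{-2}\sqrt n\log n$ | $\varepsilon^{-2}n\log n$ | $\varepsilon^{-2}n^{p/2}\log n$ |
| Value of the design problem | $n$ | $n\log n$ | $n^{p/2}$ |

In particular, a whole two-dimensional Bayes factor surface costs only $\log^2n$ times as much as a one-dimensional curve.

Section 2 describes the procedure and states the upper and lower bounds. Section 3 treats the design problem, and Section 4 returns to variable selection. Section 5 discusses the scope of the results. Proofs are in the Appendix.

Estimation of normalizing constants from several samples goes back to Bennett (1976), Vardi (1985), Gill, Vardi and Wellner (1988) and Geyer (1994). Kong et al. (2003) treat the underlying measure as the unknown, as we do. Results uniform in $h$ appear in Doss and Park (2018) and in Papaspiliopoulos, Stumpf-Fétizon and Weare (2026); see also Doss and Linero (2024). These concern a fixed model and growing simulation effort. Roy and Evangelou (2018) propose space-filling, sequential and simulated annealing methods for choosing the skeleton, and Papaspiliopoulos et al. sketch an iterative one. Xu (2019) optimizes networks of pairwise comparisons whose variances are given.

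Dependence on model size is well understood for one-parameter exponential families, through the work of Štefankovič, Vempala and Vigoda (2009), Huber (2015), Kolmogorov (2018) and Harris and Kolmogorov (2024). The last of these estimates the whole curve. Guo et al. (2026) obtain matching bounds for a single ratio, and show that over a wide range of parameters a fixed schedule is optimal. Our column $p=1$ is close to these results, and our main contribution concerns $p\ge2$. There we know of no earlier sharp bounds. The one-parameter constructions rely on the ordering of the line, and fixed schedules turn out to be far from optimal in higher dimensions.

## 2. Estimation of Bayes factors and posterior expectations

After rescaling, let $\mathcal H=[0,1]^p$. The $\nu_h$ are strictly positive densities with respect to a common measure $d\theta$. They may be improper, but $0<m_h<\infty$. Put $\mu(d\theta)=L(\theta)\,d\theta$. The posterior $P_h$ has density $\pi_h=\nu_h/m_h$ with respect to $\mu$, and we write $E_h$ and $\operatorname{Var}_h$ for its expectation and variance. The Bayes factor is $B(h)=m_h/m_0$.

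A *procedure* repeatedly chooses a value of $h$, using the past and possibly randomization, and receives a fresh draw from $P_h$. It knows the priors. Like the estimators of Buta and Doss, it does not evaluate the likelihood. Markov chain sampling is discussed in Section 5.

Let $n\ge2$ be a known integer. The upper bounds use two conditions.

**(C1)** There is a known function $\psi$ such that, for every $\theta$, the function $h\mapsto\ell_h(\theta)=\log\nu_h(\theta)+\psi(h)$ is convex and continuously differentiable on $\mathcal H$.

**(C2)** For all $h\in\mathcal H$, $E_h\|\nabla\ell_h(\theta)\|_1\le n$, where the gradient is with respect to $h$.

Condition (C1) holds for exponential families of priors, with $\psi$ the cumulant function. It also holds whenever $\nabla_h^2\log\nu_h(\theta)\succeq-\beta I$, with $\psi(h)=\beta\|h\|^2/2$. Condition (C2) defines the size of the model. Nothing is assumed about the shape of the posteriors or of $h\mapsto m_h$.

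Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend only on $p$, and on the constant $b$ of Section 2.4 where that appears. Define

$$
V_p(n)=\begin{cases}n,&p=1,\\ n\log n,&p=2,\\ n^{p/2},&p\ge3,\end{cases}
\qquad
N_p(n)=\begin{cases}n,&p=1,\\ V_p(n)\log n,&p\ge2.\end{cases}
$$

Our procedure adds a preliminary stage to the two-stage scheme of Buta and Doss, and modifies the other two.

*Stage 0.* Find about $n^{p/2}$ skeleton points, indexed by a lattice.

*Stage 1.* Estimate the Bayes factors between lattice neighbors, and reconcile the estimates by least squares.

*Stage 2.* Extend to all of $\mathcal H$ by importance sampling, using for each $h$ only $2^p$ skeleton points.

### 2.1. Construction of the skeleton

Consider points $h_v\in\mathcal H$ indexed by $v\in\{0,\ldots,K\}^p$, with $h_v=0$ for $v=0$. Repetitions are allowed, and we abbreviate $\pi_{h_v}$ and $P_{h_v}$ to $\pi_v$ and $P_v$. A *cell* $Q$ is the set of $2^p$ vertices of a unit cube of the lattice. Let $\mathcal H_Q$ be the convex hull of $\{h_v:v\in Q\}$. We call the array a *$\kappa$-skeleton* if the sets $\mathcal H_Q$ cover $\mathcal H$ and, for every cell $Q$ and every probability vector $\lambda$ on $Q$,

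$$
\pi_{\bar h}\le\kappa\prod_{v\in Q}\pi_v^{\lambda_v},\qquad\text{where }\bar h=\sum_{v\in Q}\lambda_vh_v. \tag{2.1}
$$

A $\kappa$-skeleton gives bounded importance weights and overlap between neighbors:

$$
\pi_h\le\kappa\sum_{v\in Q}\pi_v\quad(h\in\mathcal H_Q),\qquad
\int\min(\pi_u,\pi_v)\,d\mu\ge\rho:=\frac1{2\kappa^2}\quad(u,v\in Q). \tag{2.2}
$$

For the second inequality, integrate (2.1) with $\lambda_u=\lambda_v=1/2$, and use $(\int\sqrt{\pi_u\pi_v}\,d\mu)^2\le2\int\min(\pi_u,\pi_v)\,d\mu$.

Put $F(h)=\log m_h+\psi(h)$, $K=\lceil\sqrt n\,\rceil$ and $x_v=3v/K-(1,\ldots,1)$. Stage 0 takes $h_v$ to be an approximate minimizer over $\mathcal H$ of

$$
F(h)+\frac n2\|h-x_v\|^2. \tag{2.3}
$$

Although $F$ is unknown, Lemma 1 of the Appendix finds such a point from $O(\log n)$ draws.

**Theorem 1.** *Under (C1) and (C2), Stage 0 uses at most $Cn^{p/2}\log n$ draws. With probability at least $0.99$ it returns a $\kappa$-skeleton with $K=\lceil\sqrt n\,\rceil$, where $\kappa$ depends only on $p$.*

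For an exponential family with sufficient statistic $t(\theta)$, an interior minimizer of (2.3) solves $h+n^{-1}E_ht=x_v$. The rule is thus to *space the skeleton evenly in the sum of the natural parameter and the scaled posterior mean parameter*. Points then accumulate automatically where the posterior changes abruptly. These coordinates are due to Minty (1962), and a similar device underlies the approximations of convex bodies by Dudley (1974) and Bronshtein and Ivanov (1975).

### 2.2. Estimation of Bayes factors

Let $d_v=B(h_v)$. For each lattice edge $e=(u,v)$, with a fixed orientation, put $D_e(\theta)=\log\{\nu_{h_v}(\theta)/\nu_{h_u}(\theta)\}$ and $\Delta_e=\log(d_v/d_u)$. Stage 1 has three steps.

1. Take $S_0$ draws from $P_u$, and let $\tilde\Delta_e$ be the $\lceil\rho S_0/2\rceil$th largest value of $D_e$.
2. Draw repeatedly from $P_u$, accepting each draw with probability $\min(1,e^{D_e-\tilde\Delta_e})$, and stop at the first acceptance. Let $\tau$ be a sum of independent standard exponential variables, one for each draw made. Obtain $\tau'$ likewise from $P_v$, with acceptance probability $\min(1,e^{\tilde\Delta_e-D_e})$. Let $\bar Y_e$ be the average of $S_1$ independent copies of $Y_e=\tilde\Delta_e+\log(\tau'/\tau)$.
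3. Minimize $\sum_{e=(u,v)}(\bar Y_e-\phi_v+\phi_u)^2$ subject to $\phi_0=0$, and put $\hat d_v=\exp(\hat\phi_v)$.

Step 2 combines the acceptance ratio identity of Bennett (1976) with the exponential clocks of Huber (2017). It makes $Y_e-\Delta_e$ exactly standard logistic in every model, so no bias can build up along the lattice.

In Stage 2, take new draws $\theta_1^{(v)},\ldots,\theta_{S_2}^{(v)}$ from each $P_v$. For each $h$, choose a cell with $h\in\mathcal H_Q$ and put

$$
\hat A(h;f)=\frac1{S_2}\sum_{v\in Q}\sum_{i=1}^{S_2}\frac{f(\theta_i^{(v)})\,\nu_h(\theta_i^{(v)})}{\sum_{u\in Q}\nu_{h_u}(\theta_i^{(v)})/\hat d_u},
\qquad \hat B(h)=\hat A(h;1). \tag{2.4}
$$

The procedure is aborted if it exceeds the number of draws stated in the relevant theorem.

**Theorem 2.** *Assume (C1) and (C2), and let $0<\varepsilon\le1$. For suitable $S_0,S_1,S_2$, the procedure uses at most $C\varepsilon^{-2}N_p(n)$ draws, and with probability at least $0.9$,*

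$$
\sup_{h\in\mathcal H}|\log\hat B(h)-\log B(h)|\le\varepsilon. \tag{2.5}
$$

We take $S_2$ of order $\varepsilon^{-2}\log n$. Hence, once its cell is identified, each $h$ requires only $O(\varepsilon^{-2}\log n)$ terms, rather than a sum over the entire pooled sample.

The three regimes come from the effective resistance of the lattice, which governs least squares estimation from noisy differences (Barooah and Hespanha, 2009). The errors in $\hat\phi$ have the covariance of a Gaussian free field. This explains why $N_p(n)$ is also the order of the cover time of the lattice; see Ding, Lee and Peres (2012).

### 2.3. Estimation of posterior expectations

Put $\hat E_hf=\hat A(h;f)/\hat A(h;1)$. This ratio depends on $\hat d$ only through ratios within one cell, so a smaller $S_1$ suffices when $p\le2$.

**Theorem 3.** *Assume (C1) and (C2), let $f:\Theta\to[0,1]$ be measurable, and let $0<\varepsilon\le1$. For suitable $S_0,S_1,S_2$, the procedure uses at most $C\varepsilon^{-2}n^{p/2}\log n$ draws, and with probability at least $0.9$,*

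$$
\sup_{h\in\mathcal H}|\hat E_hf-E_hf|\le\varepsilon. \tag{2.6}
$$

### 2.4. Lower bounds

We call a model *regular* if, in addition to (C1) and (C2), it satisfies the following condition.

**(C3)** There is a statistic $T:\Theta\to\mathbb R^p$ with $E_h\|T-h\|^2\le b/n$ for all $h\in\mathcal H$.

This says that one posterior draw determines $h$ at the parametric rate. For example, let $\ell_h=h\cdot t(\theta)$, and suppose that $c_1nI\preceq\operatorname{Cov}_h(t)\preceq c_2nI$ on $\mathcal H$. This is the usual situation with order $n$ conditionally independent units. Let $T$ minimize $\|E_zt-t(\theta)\|$ over $z\in\mathcal H$. Then $\|T-h\|\le2\|t-E_ht\|/(c_1n)$, so (C3) holds with $b=4pc_2/c_1^2$.

**Theorem 4.** *Suppose the model with likelihood $L_0$ is regular, $n\ge C$ and $0<\varepsilon\le1/25$. Let $\mathcal L=\{L:L_0\le L\le(1+25\varepsilon)L_0\}$. Consider a procedure that may depend on $L_0$ and uses at most $N$ draws.*

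*(a) If it achieves (2.5) with probability at least $2/3$ for every $L\in\mathcal L$, then $N\ge c\,\varepsilon^{-2}N_p(n)$.*

*(b) There is an indicator function $f$ such that, if it achieves (2.6) with probability at least $2/3$ for every $L\in\mathcal L$, then $N\ge c\,\varepsilon^{-2}n^{p/2}\log n$.*

*(c) Suppose $m_h$ is constant under $L_0$. If, for every $L\in\mathcal L$, it returns $\hat h$ with $\log m_{\hat h}\ge\max_h\log m_h-\varepsilon$ with probability at least $2/3$, then $N\ge c\,\varepsilon^{-2}V_p(n)$.*

Every member of $\mathcal L$ satisfies (C2) with $2n$ in place of $n$. Theorems 2 and 3 are therefore optimal at each regular model, even among procedures that know the likelihood in advance to within a factor $1+25\varepsilon$.

Part (c) applies, for instance, to normal location priors with covariance of order $I/n$ and $L_0\equiv1$. Thus, in the worst case, finding the empirical Bayes estimate is as hard as estimating the whole surface, up to one logarithm. This covers Monte Carlo EM and Gibbs samplers that alternate between $\theta$ and $h$.

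The next theorem shows that the adaptivity of Stage 0 is essential when $p\ge2$.

**Theorem 5.** *For $n\ge C$ and $0<\varepsilon\le c$, there is an exponential family of priors satisfying (C1) and (C2) for every likelihood, with the following property. Suppose a procedure chooses all its $N$ values of $h$ before seeing any draw, and achieves (2.5) with probability at least $2/3$ for every likelihood. Then $N\ge c\,\varepsilon^{-2}n^p$.*

## 3. Asymptotic variance and selection of the skeleton points

A *design* $a$ consists of points $h_1=0,h_2,\ldots,h_k$ and sampling proportions $a_1,\ldots,a_k>0$. We regard it as a probability measure on $\mathcal H$. We use the version of the Buta–Doss estimator in which a single set of $N$ independent draws serves for both stages:

$$
\tilde B(h)=\sum_{l=1}^k\sum_{i=1}^{Na_l}\frac{\nu_h(\theta_i^{(l)})}{\sum_{j=1}^kNa_j\nu_{h_j}(\theta_i^{(l)})/\tilde d_j},
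\qquad \tilde d_l=\tilde B(h_l),\quad\tilde d_1=1.
$$

This is Vardi's estimator, whose asymptotic normality and efficiency are established in Gill, Vardi and Wellner (1988). To write its variance, put

$$
\bar\pi=\sum_la_l\pi_{h_l},\qquad
\mathbf w=\Big(\frac{a_l\pi_{h_l}}{\bar\pi}\Big)_{l\le k},\qquad
\mathbf M=\operatorname{diag}(a)-\int\mathbf w\mathbf w'\bar\pi\,d\mu,\qquad
\mathbf z=E_h\mathbf w-E_0\mathbf w.
$$

The asymptotic variance of $\sqrt N\log\tilde B(h)$ is then

$$
V_a(h)=\int\frac{(\pi_h-\pi_0)^2}{\bar\pi}\,d\mu+\mathbf z'\mathbf M^+\mathbf z, \tag{3.1}
$$

where $\mathbf M^+$ is the Moore–Penrose inverse. We work on the logarithmic scale because $B(h)$ can range over a factor exponential in $n$.

*Design problem:* attain $V^*=\inf_a\sup_{h\in\mathcal H}V_a(h)$, where the number of points, their positions and the proportions are all free.

**Theorem 6.** *Assume (C1) and (C2).*

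*(a) The function $a\mapsto\sup_hV_a(h)$ is convex.*

*(b) Equal proportions on a skeleton with the properties in Theorem 1 give $\sup_hV_a(h)\le CV_p(n)$. If (C3) holds and $n\ge C$, then $V^*\ge cV_p(n)$.*

*(c) For every $\delta\in(0,1/2)$ there is a procedure that, with probability at least $0.8$, returns a design $\hat a$ with*

$$
\sup_hV_{\hat a}(h)\le(1+\delta)V^*+\delta.
$$

*For fixed $p$, the numbers of draws, evaluations of $\psi$, $\ell$ and $\nabla\ell$, and arithmetic operations that it uses are polynomial in $n$ and $1/\delta$.*

By (b), the explicit rule (2.3) solves the design problem up to a constant factor in every regular model. Part (c) does not need (C3), and it competes with the best design for the particular data set at hand.

## 4. Illustration on variable selection in Bayesian linear regression

Let there be $m$ observations, not all equal, and $q$ centered, linearly independent predictors. A subset $\gamma$ of size $q_\gamma$ has prior probability $w^{q_\gamma}(1-w)^{q-q_\gamma}$. The intercept and error variance have the improper prior $1/\sigma^2$, and

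$$
\beta_\gamma\mid\gamma,\sigma\sim\mathcal N\big(0,\ g\sigma^2(X_\gamma'X_\gamma)^{-1}\big).
$$

Put $t=1/g$ and $U=\|X_\gamma\beta_\gamma\|^2/\sigma^2$, and take $\psi=-q\log(1-w)-(q/2)\log t$. Up to a term free of $(w,g)$,

$$
\ell=q_\gamma\operatorname{logit}w-\frac{q-q_\gamma}{2}\log t-\frac{tU}2.
$$

This is convex in $(\operatorname{logit}w,t)$, so (C1) holds.

To check (C2), let $r=g/(1+g)$, and let $\mathrm{SSR}\le\mathrm{SST}$ be the regression and total sums of squares for $\gamma$. Given $\gamma$ and $\sigma$, the posterior of $\beta_\gamma$ is $\mathcal N(r\hat\beta_\gamma,\,r\sigma^2(X_\gamma'X_\gamma)^{-1})$, where $\hat\beta_\gamma$ is the least squares estimate. Also $E_h(\sigma^{-2}\mid\gamma)=(m-1)/(\mathrm{SST}-r\,\mathrm{SSR})$. Hence

$$
E_h(U\mid\gamma)=rq_\gamma+\frac{r^2(m-1)\mathrm{SSR}}{\mathrm{SST}-r\,\mathrm{SSR}}\le q+g(m-1).
$$

On any compact rectangle of values $(w,g)\in(0,1)\times(0,\infty)$, condition (C2) therefore holds with $n=O(m+q)$. The implied constant depends only on the rectangle.

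It follows that $O(m+q)$ skeleton points and $O(\varepsilon^{-2}(m+q)\log^2(m+q))$ posterior draws give the entire Bayes factor surface. This holds for every such design matrix and response, however strongly the predictors are correlated. The same order of draws gives all $q$ posterior inclusion probabilities, uniformly in $(w,g)$, since the union bound in the proof of Theorem 3 accommodates $q=O(n)$ functions.

## 5. Discussion

The upper bounds transfer to Markov chains. Suppose that for every $h$ we have a chain whose law after $jt_0$ steps is within $2^{-j}$ of $P_h$ in total variation, for all $j$. Replace each of the $N$ draws by a separate run of $t_0\lceil\log_2(100N)\rceil$ steps. By coupling, the success probability falls by at most $0.01$. We do not claim that this extra factor is optimal, and Theorem 6 concerns independent draws only.

For Theorems 2 and 3, convexity in (C1) is needed only on a known subset of $\Theta$ that has probability at least $1-\varepsilon\ge1/2$ under every $P_h$. Discarding the other draws changes $\log m_h$ and $E_hf$ by $O(\varepsilon)$, and changes the cost by a constant factor. This admits priors whose log-Hessian is $O(n)$ only with high posterior probability.

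Our constants grow rapidly with $p$, and we have not optimized them or studied the procedure numerically. The lower bounds do not apply to methods that exploit the algebraic form of the likelihood.

## Appendix

We have $F(h)=\log\int e^{\ell_h}d\mu$ and $\pi_h=e^{\ell_h-F(h)}$. By Hölder's inequality, $F$ is convex. By (C1) and Jensen's inequality,

$$
F(h')-F(h)=\log E_he^{\ell_{h'}-\ell_h}\ge E_h\nabla\ell_h\cdot(h'-h).
$$

Hence (C2) gives

$$
|F(h)-F(h')|\le n\|h-h'\|_\infty. \tag{A.1}
$$

The first lemma uses a cutting plane method with multiplicative weights, in the spirit of Littlestone and Warmuth (1994). Its last step is a robust form of the accuracy certificates of Nemirovski, Onn and Rothblum (2010).

**Lemma 1.** *Let $x\in[-1,2]^p$, $G(h)=F(h)+\frac n2\|h-x\|^2$ and $G^*=\min_{\mathcal H}G$. Let $S\ge4p(p+1)\log n$ be a multiple of $4(p+1)$. From $S$ draws one can compute $\hat h\in\mathcal H$ such that $G(\hat h)\le G^*+C_0$ with probability at least $1-e^{-S}$, where $C_0$ depends only on $p$.*

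**Proof.** Divide $\mathcal H$ into $n^p$ cubes of side $1/n$, and give each center weight $1$. At step $t$, choose a point $z_t$ such that every closed halfspace containing $z_t$ carries at least a fraction $1/(p+1)$ of the current weight. Such a point exists by the centerpoint theorem (Rado, 1946). It lies in $\mathcal H$, and for fixed $p$ it can be found in polynomial time by linear programming. Draw $\theta_t\sim P_{z_t}$, and put

$$
g_t=\nabla\ell_{z_t}(\theta_t)+n(z_t-x),\qquad
A_t(h)=g_t\cdot(h-z_t),\qquad
\bar A_t(h)=A_t(h)+\frac{\|g_t\|_1}{2n}.
$$

Halve the weight of every center $u$ with $A_t(u)\ge0$.

After $S$ steps the total weight is at most $n^pe^{-S/(2p+2)}$. So every center has been halved at least $r=S/(4p+4)$ times. If $h$ lies in the cube with center $u$, then $\bar A_t(h)\ge A_t(u)$. Thus, for every $h\in\mathcal H$, at least $r$ of the numbers $\bar A_t(h)$ are nonnegative.

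Let $\mathcal S$ be the set of probability vectors on $\{1,\ldots,S\}$ with all entries at most $1/r$. We have shown that $\min_h\max_{\lambda\in\mathcal S}\sum_t\lambda_t\bar A_t(h)\ge0$. The sum is affine in each argument. By the minimax theorem there is $\lambda\in\mathcal S$, computable by linear programming, with

$$
\sum_t\lambda_t\bar A_t(h)\ge0\qquad\text{for all }h\in\mathcal H. \tag{A.2}
$$

We return $\hat h=\sum_t\lambda_tz_t$.

By convexity, $A_t(h)\le\ell_h(\theta_t)-\ell_{z_t}(\theta_t)+\frac n2\|h-x\|^2-\frac n2\|z_t-x\|^2$. Therefore

$$
E\big(e^{A_t(h)}\mid\text{past}\big)\le e^{G(h)-G(z_t)}.
$$

Let $u^*$ be the center of a cube containing a minimizer of $G$. Then $\bar A_t(u^*)$ is the maximum of $A_t$ over the $2^p$ vertices of that cube. By (A.1), $G\le G^*+1+2p$ at these vertices. Hence $X_t=G(z_t)-G^*+\bar A_t(u^*)$ satisfies

$$
E(e^{X_t}\mid\text{past})\le C_1:=2^pe^{1+2p}.
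$$

It follows that $E\exp(\sum_tX_t^+)\le(1+C_1)^S$. By Markov's inequality, $\sum_tX_t^+\le S\{1+\log(1+C_1)\}$ with probability at least $1-e^{-S}$. On that event, convexity and (A.2) give

$$
G(\hat h)-G^*\le\sum_t\lambda_tX_t\le\frac1r\sum_tX_t^+\le(4p+4)\{1+\log(1+C_1)\}.\qquad\square
$$

**Proof of Theorem 1.** Apply Lemma 1 at each $x_v$, with $S=O(\log n)$ so large that $(K+1)^pe^{-S}\le0.01$. Suppose that every application succeeds.

In the point obtained for $v$, set the $j$th coordinate to $0$ if $v_j=0$, and to $1$ if $v_j=K$. Call the result $h_v$. These changes do not increase (2.3). Indeed, if $v_j=0$ then the $j$th coordinate of $x_v$ is $-1$. Moving a coordinate from $y$ to $0$ raises $F$ by at most $ny$, and lowers the quadratic term by $n\{(y+1)^2-1\}/2\ge ny$. The case $v_j=K$ is symmetric.

*Covering.* Extend $v\mapsto h_v$ multilinearly on each unit cube, to a continuous map $\Phi:[0,K]^p\to\mathcal H$. Its $j$th coordinate is $0$ on the face $v_j=0$ and $1$ on the face $v_j=K$. By the Poincaré–Miranda theorem, $\Phi-h$ has a zero for every $h\in\mathcal H$. Since $\Phi$ maps the cube of $Q$ into $\mathcal H_Q$, the sets $\mathcal H_Q$ cover $\mathcal H$.

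*Inequality (2.1).* Fix $Q$ and $\lambda$, and put $y_v=h_v-\bar h$. Near-optimality of $h_v$ gives

$$
F(h_v)-F(\bar h)\le C_0+\frac n2\big(\|\bar h-x_v\|^2-\|h_v-x_v\|^2\big)
=C_0+\frac n2\big(2y_v\cdot(x_v-\bar h)-\|y_v\|^2\big).
$$

Average with weights $\lambda_v$. Since $\sum_v\lambda_vy_v=0$, we may replace $x_v-\bar h$ by $x_v-x_u$ for a fixed $u\in Q$. Using $2y\cdot z-\|y\|^2\le\|z\|^2$ and $\|x_v-x_u\|^2\le9p/n$, we obtain

$$
\sum_v\lambda_vF(h_v)-F(\bar h)\le C_0+9p/2.
$$

Together with $\ell_{\bar h}\le\sum_v\lambda_v\ell_{h_v}$, this is (2.1) with $\kappa=\exp(C_0+9p/2)$. $\square$

**Lemma 2.** *Let $I\subset\mathcal H$ be an axis-parallel cube of side $\eta/n$, with $\eta\le1$. There is a function $\omega_I$ with $\int\omega_I\,d\mu\le C\eta$ such that $|\pi_h-\pi_{h'}|\le\omega_I$ for all $h,h'\in I$.*

**Proof.** Fix a vertex $z$ of $I$. Put $\tilde\pi_h=e^{\ell_h-F(z)}$ and $\underline\pi=\pi_z\{1-(\eta/n)\|\nabla\ell_z\|_1\}$. By convexity, for $h\in I$,

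$$
\underline\pi\le\tilde\pi_h\le\max_y\tilde\pi_y\le\underline\pi+\omega,\qquad \omega=\sum_y(\tilde\pi_y-\underline\pi),
$$

where $y$ ranges over the vertices of $I$. By (A.1) and (C2), $\int\omega\,d\mu\le2^p(e^\eta-1+\eta)$. By (A.1) again, $\pi_h/\tilde\pi_h\in[e^{-\eta},e^\eta]$. Thus $|\pi_h-\pi_z|\le e^\eta\omega+(e^\eta-1)\pi_z$, and we take $\omega_I$ to be twice this bound. $\square$

**Proof of Theorems 2 and 3.** It suffices to obtain error $C\varepsilon$ for small $\varepsilon$. We condition on the success of Stage 0.

*The pilot estimates.* Fix $e=(u,v)$ and put $t=\log(4/\rho)$. Since $e^{D_e-\Delta_e}=\pi_v/\pi_u$, Markov's inequality gives $P_u(D_e>\Delta_e+t)\le\rho/4$. By (2.2),

$$
\rho\le\int\min(1,e^{D_e-\Delta_e})\,dP_u\le P_u(D_e\ge\Delta_e-t)+\rho/4.
$$

By Hoeffding's inequality, $|\tilde\Delta_e-\Delta_e|\le t$ except with probability $2e^{-S_0\rho^2/8}$. With $S_0=\lceil C\log n\rceil$, this holds for all edges with probability at least $0.99$. We condition on pilot values with this property.

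*The edge estimates.* The overall acceptance probabilities in step 2 are

$$
\alpha=\int\min\big(\pi_u,\pi_ve^{\Delta_e-\tilde\Delta_e}\big)d\mu,\qquad \alpha'=\alpha\,e^{\tilde\Delta_e-\Delta_e}.
$$

Both are at least $\rho e^{-t}$. So step 2 uses at most $CK^pS_1$ draws in expectation, and at most $100$ times that number with probability at least $0.99$.

A geometric sum of standard exponential variables is exponential. Thus $\tau=\xi/\alpha$ and $\tau'=\xi'/\alpha'$, with $\xi,\xi'$ independent and standard exponential. Consequently $Y_e-\Delta_e=\log(\xi'/\xi)$. This variable has mean zero, and for $|s|\le1/2$ its moment generating function is

$$
\Gamma(1+s)\Gamma(1-s)=\prod_{j\ge1}(1-s^2/j^2)^{-1}\le e^{3s^2}.
$$

*Least squares.* Let $\nabla$ now denote the edge-vertex incidence matrix of the lattice, and let $\Lambda=\nabla'\nabla$. Put

$$
R(u,v)=(1_v-1_u)'\Lambda^+(1_v-1_u),\qquad i=\nabla\Lambda^+(1_v-1_u).
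$$

Here $R(u,v)$ is the effective resistance, and $\sum_ei_e^2=R(u,v)$. The normal equations give

$$
\log\frac{\hat d_v/\hat d_u}{d_v/d_u}=\sum_ei_e(\bar Y_e-\Delta_e).
$$

Let $\bar R\ge\max\{1,R(u,v)\}$, so that $|i_e|\le\bar R^{1/2}$. Chernoff's bound with exponent $S_1\varepsilon/(6\bar R)$ yields

$$
P\Big(\Big|\log\frac{\hat d_v/\hat d_u}{d_v/d_u}\Big|>\varepsilon\Big)\le2\exp\Big(-\frac{S_1\varepsilon^2}{12\bar R}\Big). \tag{A.3}
$$

Resistance is at most graph distance, so $R(u,v)\le p$ within a cell. For general $u,v$, use the orthonormal eigenvectors of $\Lambda$. They are products of cosines indexed by $j\in\{0,\ldots,K\}^p$, with entries bounded by $\{2/(K+1)\}^{p/2}$. The eigenvalues are

$$
\sum_{l=1}^p4\sin^2\frac{\pi j_l}{2(K+1)}\ge\frac{4\|j\|^2}{(K+1)^2}.
$$

Hence

$$
\max_{u,v}R(u,v)\le2^p(K+1)^{2-p}\sum_{j\ne0}\|j\|^{-2}\le C\,n^{-p/2}V_p(n). \tag{A.4}
$$

For Theorem 2, take $S_1=\lceil C\varepsilon^{-2}n^{-p/2}N_p(n)\rceil$. Then, with probability at least $0.99$,

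$$
\max_v|\log(\hat d_v/d_v)|\le\varepsilon. \tag{A.5}
$$

For $p\ge2$ this follows from (A.3), (A.4) and a union bound. For $p=1$ the errors are partial sums of $K$ independent centered variables with variance $C/S_1$, and Kolmogorov's maximal inequality applies.

For Theorem 3, take $S_1=\lceil C\varepsilon^{-2}\log n\rceil$. By (A.3), with probability at least $0.99$,

$$
\Big|\log\frac{\hat d_v/\hat d_u}{d_v/d_u}\Big|\le\varepsilon\quad\text{whenever $u$ and $v$ share a cell.} \tag{A.6}
$$

*Importance sampling.* Fix $Q$. For $h\in\mathcal H_Q$, let $W_h=\pi_h/\sum_{u\in Q}\pi_u$, which is at most $\kappa$ by (2.2). Let $A(h;f)$ be (2.4) with $d$ in place of $\hat d$. Then

$$
\frac{A(h;f)}{B(h)}=\sum_{v\in Q}\frac1{S_2}\sum_{i=1}^{S_2}(fW_h)(\theta_i^{(v)}),
$$

which has mean $E_hf$.

Fix $v\in Q$ and let $\mathcal F=\{fW_h:h\in\mathcal H_Q\}$. Cover $\mathcal H$ by cubes $I$ as in Lemma 2. The functions with $h\in I\cap\mathcal H_Q$ lie in a bracket of width at most $\min(\kappa,\omega_I/\sum_{u\in Q}\pi_u)$. The squared $L^2(P_v)$ norm of this width is at most $\kappa\int\omega_I\,d\mu\le C\eta$. Thus the bracketing numbers of $\mathcal F$ in $L^2(P_v)$ satisfy $N_{[\,]}(t)\le(Cn/t^2)^p$ for $t\le\kappa$.

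Let $Z$ be the largest absolute difference between the sample mean and the $P_v$-mean over $\mathcal F$. Since $\mathcal F$ has envelope $\kappa$, the bracketing maximal inequality (van der Vaart, 1998, Corollary 19.35) gives

$$
EZ\le\frac C{\sqrt{S_2}}\int_0^\kappa\sqrt{1+\log N_{[\,]}(t)}\,dt\le C\sqrt{\frac{\log n}{S_2}}.
$$

McDiarmid's inequality gives $P(Z>EZ+t)\le e^{-2S_2t^2/\kappa^2}$. Take $S_2=\lceil C\varepsilon^{-2}\log n\rceil$, and apply a union bound over $(Q,v)$ and the two functions $1$ and $f$. With probability at least $0.99$, for all $h$,

$$
|A(h;1)/B(h)-1|\le\varepsilon,\qquad|A(h;f)/B(h)-E_hf|\le\varepsilon.
$$

Under (A.5), replacing $d$ by $\hat d$ multiplies each term of (2.4) by a factor in $[e^{-\varepsilon},e^\varepsilon]$. This gives (2.5) with $C\varepsilon$ in place of $\varepsilon$. Under (A.6) the same is true apart from a factor common to the cell, which cancels in $\hat E_hf$. Since $0\le f\le1$, this gives (2.6) with $C\varepsilon$.

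The number of draws is at most $CK^p(\log n+S_1+S_2)$, which has the stated order in both theorems. The failure probabilities sum to less than $0.1$. $\square$

For the lower bounds we perturb the likelihood multiplicatively, as Guo et al. (2026) do for one parameter. Let $0\le\varphi\le1$, $0<\eta\le1$ and $dP'\propto(1+\eta\varphi)\,dP$. Taylor's theorem bounds the Kullback–Leibler divergence:

$$
\mathrm{KL}(P\|P')=\log(1+\eta E_P\varphi)-E_P\log(1+\eta\varphi)\le\tfrac12\eta^2\operatorname{Var}_P\varphi. \tag{A.7}
$$

The next lemma provides the logarithm that comes from estimating many quantities at once. It is akin to the lower bounds for noisy queries of Feige et al. (1994). In the lemma and in the proof of Theorem 4, $E_h$ and $\operatorname{Var}_h$ refer to $L_0$.

**Lemma 3.** *Let $J\ge16$, let $\Theta_1,\ldots,\Theta_J$ be disjoint, and let $U=(U_1,\ldots,U_J)$ have independent components. Let $\varphi_j:\Theta\to[0,1]$ depend on $U_j$ and vanish outside $\Theta_j$. Suppose that $\sum_jE_{U_j}\operatorname{Var}_h(\varphi_j)\le\mathcal V$ for all $h$. For $\sigma\in\{0,1\}^J$ and $0<\eta\le1$, put*

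$$
L_{\sigma,U}=L_0\Big(1+\eta\sum_j\sigma_j\varphi_j\Big).
$$

*If a procedure with $N$ draws outputs $\sigma$ with probability at least $2/3$ under every $L_{\sigma,U}$, then $N\ge J\log J/(8\eta^2\mathcal V)$.*

**Proof.** Let $\sigma$ be uniform on $\{0,1\}^J$ and $I$ uniform on $\{1,\ldots,J\}$, with $\sigma,I,U$ independent. For $i=0,1$, obtain $\sigma^i$ by setting coordinate $I$ of $\sigma$ to $i$. Let $\mathbb Q_i$ be the joint law of $(\sigma^0,I,U)$ and the record of a run under $L_{\sigma^i,U}$. Let $\mathcal A$ be the event that the output is $\sigma^0$. Then $\mathbb Q_0(\mathcal A)\ge2/3$.

Under $\mathbb Q_1$, given $\sigma^1$, $U$ and the record, $I$ is uniform on the ones of $\sigma^1$. At most one value of $I$ makes $\mathcal A$ occur. The number of ones is distributed as $1+\mathrm{Bin}(J-1,1/2)$, and the expectation of its reciprocal is at most $2/J$. So $\mathbb Q_1(\mathcal A)\le2/J$, and data processing gives

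$$
\mathrm{KL}(\mathbb Q_0\|\mathbb Q_1)\ge\tfrac23\log(J/2)-\log2\ge\tfrac14\log J.
$$

On the other hand, $L_{\sigma^1,U}=L_{\sigma^0,U}(1+\eta\varphi_I)$. Each perturbed posterior has density at most $2$ with respect to the unperturbed one. By (A.7), a draw at $h$ therefore contributes at most $\eta^2\operatorname{Var}_h(\varphi_I)$ to the divergence.

Each possible value of $(\sigma^0,I)$ has probability $2\cdot2^{-J}/J$. Let $z_1,z_2,\ldots$ be the values of $h$ chosen in a run under $L_{\sigma,U}$, with $\sigma$ uniform. The chain rule gives

$$
\mathrm{KL}(\mathbb Q_0\|\mathbb Q_1)\le\frac{2\eta^2}J\sum_jE\Big[1\{\sigma_j=0\}\sum_{t\le N}\operatorname{Var}_{z_t}(\varphi_j)\Big].
$$

On $\{\sigma_j=0\}$ the run is independent of $U_j$, so the variance may be replaced by its average over $U_j$. Dropping the indicator then bounds the right side by $2\eta^2N\mathcal V/J$. $\square$

**Proof of Theorem 4.** Put $\eta=25\varepsilon$ and $s=\sqrt{10b/n}$. By (C3), $P_h(\|T-h\|>s)\le0.1$ for all $h$. Partition $\mathcal H$ into $J=M^p$ boxes of side $1/M$, and let $\Theta_j$ be the set where $T$ lies in box $j$.

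*(a)* We choose $M$ and a radial Lipschitz function $\chi:\mathbb R^p\to[0,1]$ that equals $1$ for $\|x\|\le s$ and vanishes for $\|x\|\ge s'=1/(8M)$. Write $\mathcal E=\int\|\nabla\chi\|^2$.

- For $p=1$, take $M=16$ and $\chi$ linear in $|x|$ between $s$ and $s'$. Then $\mathcal E\le C$.
- For $p=2$, take $M=\lfloor n^{1/4}\rfloor$ and $\chi$ linear in $\log\|x\|$ between $s$ and $s'$. Then $\mathcal E=2\pi/\log(s'/s)\le C/\log n$.
- For $p\ge3$, take $M=\lfloor1/(16s)\rfloor$ and $\chi$ linear in $\|x\|$ between $s$ and $2s$, and zero beyond. Then $\mathcal E\le Cs^{p-2}$.

In every case, for $n\ge C$, we have $s'\ge2s$, $J\ge16$ and $\mathcal E/n\le C/V_p(n)$.

Let $U_j$ be uniform on the cube of side $1/(4M)$ concentric with box $j$, and put $\varphi_j=\chi(T-U_j)$. We use the inequality $\int\{\chi(y-u)-\chi(h-u)\}^2du\le\mathcal E\|y-h\|^2$, which follows by integrating $\nabla\chi$ along a segment and applying Cauchy–Schwarz. It gives

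$$
\sum_jE_{U_j}\operatorname{Var}_h(\varphi_j)\le(4M)^p\,E_h\!\int\{\chi(T-u)-\chi(h-u)\}^2du\le\mathcal V:=\frac{CJ}{V_p(n)}. \tag{A.8}
$$

Write $\varphi=\sum_j\sigma_j\varphi_j$, and let $B_0$ be the Bayes factor under $L_0$. Under $L_{\sigma,U}$,

$$
\log\frac{B(h)}{B_0(h)}=\log\frac{1+\eta E_h\varphi}{1+\eta E_0\varphi}.
$$

The support of $\chi(\cdot-U_j)$ is at distance at least $1/(4M)>s$ from the boundary of box $j$. Hence $E_0\varphi\le0.1$.

If $\sigma_j=0$, then $E_h\varphi\le0.1$ throughout box $j$, and the display is at most $0.1\eta=2.5\varepsilon$ there. If $\sigma_j=1$, then $E_h\varphi\ge0.9$ at $h=U_j$, and the display is at least $0.8\eta/1.9>10\varepsilon$ there. An estimate satisfying (2.5) therefore determines $\sigma$: we have $\sigma_j=1$ exactly when $\log(\hat B/B_0)$ exceeds $6\varepsilon$ somewhere in box $j$.

Lemma 3 now gives $N\ge c\,\varepsilon^{-2}V_p(n)\log J$. Since $\log J\ge c\log n$ for $p\ge2$, this proves (a).

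*(b)* Take $M=\lfloor1/(8s)\rfloor$. Let $\varphi_j$ indicate that $T$ lies in the half of box $j$ with larger first coordinate, and let $f=\sum_j\varphi_j$. We may take $\mathcal V=1$.

Consider the segment of length $1/(2M)$ in the first coordinate direction whose midpoint is the center of box $j$. At one end $E_hf\le0.1$, and at the other $E_hf\ge0.9$. By Lemma 2, $E_hf$ is continuous in $h$, so it equals $1/2$ at some point $y_j$ of the segment. The ball of radius $s$ about $y_j$ lies in box $j$. Thus $\gamma_j=E_{y_j}\sum_i\sigma_i\varphi_i$ is at least $0.4$ if $\sigma_j=1$, and at most $0.1$ if $\sigma_j=0$.

Under the perturbed likelihood, the posterior expectation of $f$ at $y_j$ is

$$
\frac12+\frac{\eta\gamma_j}{2(1+\eta\gamma_j)}.
$$

This exceeds $1/2+3.5\varepsilon$ if $\sigma_j=1$, and is at most $1/2+1.25\varepsilon$ if $\sigma_j=0$. So (2.6) determines $\sigma$, and Lemma 3 applies with $J\ge cn^{p/2}$.

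*(c)* Use the functions of part (a), and compare $L_0$ with $L_0(1+\eta\varphi_I)$, where $I$ is uniform. Under the latter, every $h$ outside box $I$ has $\log m_h<\log m_{U_I}-10\varepsilon$. So $\hat h$ lies in box $I$ with probability at least $2/3$. Under $L_0$ it does so with probability $1/J\le1/16$.

By Pinsker's inequality, the divergence between the two joint laws is at least $c$. Under $L_0$ the run is independent of $(I,U)$. By (A.7) and (A.8), the divergence is thus at most $N\eta^2\mathcal V/J\le CN\varepsilon^2/V_p(n)$. $\square$

**Proof of Theorem 5.** Let $\Theta=\{0,\pm e_1,\ldots,\pm e_p\}$, where the $e_j$ are the coordinate vectors, and let $\nu_h(\theta)\propto e^{nh\cdot\theta}$. Then (C1) and (C2) hold with $\ell_h=nh\cdot\theta$. For $u\in[1/2,1]^p$, put

$$
L_u(\theta)=e^{-nu\cdot\theta},\qquad L_u'(\theta)=L_u(\theta)\big(1+\eta1\{\theta=0\}\big),\qquad\eta=(24p+12)\varepsilon\le1.
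$$

Under $L_u$ we have $P_h(\theta=0)\le e^{-n\|h-u\|_\infty}$ and $P_u(\theta=0)=1/(2p+1)$. For $n\ge C$ we also have $P_0(\theta=0)\le1/(4p+2)$. The values of $\log B(u)$ under $L_u'$ and $L_u$ therefore differ by at least

$$
\log\frac{1+\eta/(2p+1)}{1+\eta/(4p+2)}\ge\frac{\eta}{8p+4}=3\varepsilon.
$$

So the procedure distinguishes the two likelihoods with probability at least $2/3$. If its chosen values are $z_1,\ldots,z_N$, then Pinsker's inequality and (A.7) give, for every $u$,

$$
\frac29\le\frac{\eta^2}2\,E\sum_{t=1}^Ne^{-n\|z_t-u\|_\infty}.
$$

The law of $(z_t)$ does not depend on $u$. Averaging over $u\in[1/2,1]^p$ bounds the right side by $C\varepsilon^2Nn^{-p}$. $\square$

**Proof of Theorem 6.** Write $\mathcal I_a(g)=\sum_la_l\operatorname{Var}_{h_l}(g)$. We first show that

$$
V_a(h)=\sup_{g\text{ bounded}}\big\{2(E_hg-E_0g)-\mathcal I_a(g)\big\}. \tag{A.9}
$$

For $x\in\mathbb R^k$ we have

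$$
x'\mathbf Mx=\int\sum_la_l\pi_{h_l}(x_l-x'\mathbf w)^2d\mu=\int\min_{y\in\mathbb R}\sum_la_l\pi_{h_l}(x_l-y)^2d\mu. \tag{A.10}
$$

In particular the kernel of $\mathbf M$ consists of the constant vectors, to which $\mathbf z$ is orthogonal. Also $\mathcal I_a(g)=\min_x\sum_la_lE_{h_l}(g-x_l)^2$. On substituting $g=g_1+x'\mathbf w$, the right side of (A.9) becomes

$$
\sup_{g_1}\int\{2(\pi_h-\pi_0)g_1-\bar\pi g_1^2\}\,d\mu+\sup_x\{2\mathbf z'x-x'\mathbf Mx\},
$$

which equals (3.1). When this is finite, the maximum over square-integrable functions is attained at

$$
g^*=\frac{\pi_h-\pi_0}{\bar\pi}+x'\mathbf w,\qquad x=\mathbf M^+\mathbf z.
$$

Optimality in $x$ gives $x_l=E_{h_l}g^*$, and optimality under scaling of $g^*$ gives $\mathcal I_a(g^*)=V_a(h)$.

This also identifies (3.1) as the asymptotic variance. Let $\mathbb P$ denote the pooled sample mean, and let $\zeta_l=\log\{\tilde d_l/B(h_l)\}$. To first order, the equations for $\tilde d$ read $\mathbf M\zeta=\mathbb P\mathbf w-a$, and $\log\{\tilde B(h)/B(h)\}=\mathbb P\{(\pi_h-\pi_0)/\bar\pi\}+\mathbf z'\zeta$. The latter is the centered sample mean of $g^*$.

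Scaling $g$ in (A.9) gives two further facts:

$$
(E_hg-E_0g)^2\le V_a(h)\,\mathcal I_a(g),\qquad a\ge\beta a'\ \Longrightarrow\ V_a\le V_{a'}/\beta. \tag{A.11}
$$

*(a)* By (A.9), $\sup_hV_a(h)$ is a supremum of affine functions of $a$.

*(b)* Give equal proportions to the $k=(K+1)^p$ points of a $\kappa$-skeleton. By (2.2), the first term of (3.1) is at most $2\kappa k$. Each vertex lies on at most $2p$ edges, so (A.10) and (2.2) give

$$
x'\mathbf Mx\ge\frac1{2pk}\sum_{e=(u,v)}(x_u-x_v)^2\int\frac{\pi_u\pi_v}{\pi_u+\pi_v}\,d\mu\ge\frac\rho{4pk}\,x'\Lambda x.
$$

The vector $\mathbf z$ is a difference of two probability vectors, hence a convex combination of vectors $1_u-1_v$. Therefore

$$
\sup_hV_a(h)\le2\kappa k+\frac{4pk}\rho\max_{u,v}R(u,v). \tag{A.12}
$$

The upper bound follows from (A.4).

For the lower bound, take any design and the functions in the proof of Theorem 4(a). By (A.8), some $j$ and some value $u$ of $U_j$ give $\mathcal I_a(\varphi_j)\le C/V_p(n)$. Since $E_u\varphi_j-E_0\varphi_j\ge0.8$, (A.11) yields $V_a(u)\ge cV_p(n)$.

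*(c)* Here "polynomial" means polynomial in $n$ and $1/\delta$.

*Step 1: padding.* By (A.1), the regular grid $\Gamma_0$ of spacing $1/n$ is a $\kappa$-skeleton with $K=n$ and $\kappa=e$. Let $a^0$ be the uniform design on it, and let $\pi^0$ be the corresponding mixture density. Then $\pi_h\le Cn^p\pi^0$ for all $h$, and (A.12) gives $\sup_hV_{a^0}(h)\le Cn^{p+1}$.

Call $a$ *padded* if $a\ge\delta a^0$. By (A.11), replacing $a$ by $(1-\delta)a+\delta a^0$ multiplies its variances by at most $1/(1-\delta)$. So it suffices to optimize over padded designs.

*Step 2: bounded maximizers.* For padded $a$ we have $|\pi_h-\pi_0|/\bar\pi\le Cn^p/\delta$. By (A.11),

$$
|x_l-x_1|=|E_{h_l}g^*-E_0g^*|\le\{V_a(h_l)V_a(h)\}^{1/2}\le Cn^{p+1}/\delta.
$$

Thus $|g^*-x_1|\le D:=Cn^{p+1}/\delta$. Adding a constant to $g$ does not change the expression in (A.9), so the supremum may be restricted to $|g|\le D$.

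*Step 3: discretization.* By Lemma 2, moving $h$ and the design points by at most $\eta/n$ in each coordinate changes the expression in (A.9) by at most $CD^2\eta$ when $|g|\le D$. Hence we may confine $h$ and the design to a grid $\Gamma\supset\Gamma_0$ of polynomial size, at an additive cost $O(\delta)$. Rounding to $\Gamma$ preserves padding.

*Step 4: estimation.* Let $t_u=\pi_u/\pi^0\le Cn^p$ for $u\in\Gamma$. For padded $a$ supported on $\Gamma$, and for $h\in\Gamma$, pointwise maximization over $g$ gives

$$
V_a(h)=\max_{x\in[-D,D]^\Gamma}\int\Psi\,\pi^0d\mu,\qquad
\Psi=\max_{|y|\le D}\Big\{2(t_h-t_0)y-\sum_{u\in\Gamma}a_ut_u(y-x_u)^2\Big\}.
$$

The function $\Psi$ is bounded, and Lipschitz in $(a,x,t)$, with polynomial constants. Theorem 2 supplies the Bayes factors, and hence all the functions $t_u$, to any inverse polynomial relative accuracy at polynomial cost.

Take $N'$ independent draws from the mixture $\pi^0\,d\mu$. Define $\hat V_a(h)$ by using their average in place of the integral, and the estimated $t_u$ in place of the true ones. A net of inverse polynomial mesh for $(a,x,h)$ has polynomial log-cardinality. By Hoeffding's inequality and a union bound, a polynomial $N'$ gives $|\hat V_a(h)-V_a(h)|\le\delta$ for all these $a$ and $h$, with overall probability at least $0.8$.

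*Step 5: optimization.* The quantity $\hat V_a(h)$ is the maximum, over a box of variables $(x,y_1,\ldots,y_{N'})$, of a function that is concave quadratic in those variables and affine in $a$. So $\max_{h\in\Gamma}\hat V_a(h)$ is convex in $a$, and its values and subgradients can be approximated in polynomial time. The ellipsoid method (Grötschel, Lovász and Schrijver, 1988) minimizes it over the padded designs on $\Gamma$ to within $\delta$, in polynomial time.

The resulting design has $\sup_hV_{\hat a}(h)\le V^*/(1-\delta)+C\delta$. Rescaling $\delta$ completes the proof. $\square$

## References

Barooah, P. and Hespanha, J. P. (2009). Error scaling laws for linear optimal estimation from relative measurements. *IEEE Trans. Inform. Theory* **55** 5661–5673.

Bennett, C. H. (1976). Efficient estimation of free energy differences from Monte Carlo data. *J. Comput. Phys.* **22** 245–268.

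Bronshtein, E. M. and Ivanov, L. D. (1975). The approximation of convex sets by polyhedra. *Siberian Math. J.* **16** 852–853.

Buta, E. and Doss, H. (2011). Computational approaches for empirical Bayes methods and Bayesian sensitivity analysis. *Ann. Statist.* **39** 2658–2685.

Ding, J., Lee, J. R. and Peres, Y. (2012). Cover times, blanket times, and majorizing measures. *Ann. of Math.* **175** 1409–1471.

Doss, H. and Linero, A. (2024). Scalable empirical Bayes inference and Bayesian sensitivity analysis. *Statist. Sci.* **39** 601–622.

Doss, H. and Park, Y. (2018). An MCMC approach to empirical Bayes inference and Bayesian sensitivity analysis via empirical processes. *Ann. Statist.* **46** 1630–1663.

Dudley, R. M. (1974). Metric entropy of some classes of sets with differentiable boundaries. *J. Approx. Theory* **10** 227–236.

Feige, U., Raghavan, P., Peleg, D. and Upfal, E. (1994). Computing with noisy information. *SIAM J. Comput.* **23** 1001–1018.

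Geyer, C. J. (1994). Estimating normalizing constants and reweighting mixtures in Markov chain Monte Carlo. Technical Report 568, School of Statistics, Univ. Minnesota.

Gill, R. D., Vardi, Y. and Wellner, J. A. (1988). Large sample theory of empirical distributions in biased sampling models. *Ann. Statist.* **16** 1069–1112.

Grötschel, M., Lovász, L. and Schrijver, A. (1988). *Geometric Algorithms and Combinatorial Optimization.* Springer.

Guo, H., Liu, H., Yang, X., Yin, Y. and Zhang, Y. (2026). Optimal simulated annealing for partition function estimation. arXiv:2609.20337.

Harris, D. G. and Kolmogorov, V. (2024). Parameter estimation for Gibbs distributions. arXiv:2007.10824.

Huber, M. (2015). Approximation algorithms for the normalizing constant of Gibbs distributions. *Ann. Appl. Probab.* **25** 974–985.

Huber, M. (2017). A Bernoulli mean estimate with known relative error distribution. *Random Structures Algorithms* **50** 173–182.

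Kolmogorov, V. (2018). A faster approximation algorithm for the Gibbs partition function. *Proc. COLT.* arXiv:1608.04223.

Kong, A., McCullagh, P., Meng, X.-L., Nicolae, D. and Tan, Z. (2003). A theory of statistical models for Monte Carlo integration. *J. R. Stat. Soc. Ser. B* **65** 585–618.

Littlestone, N. and Warmuth, M. K. (1994). The weighted majority algorithm. *Inform. and Comput.* **108** 212–261.

Minty, G. J. (1962). Monotone (nonlinear) operators in Hilbert space. *Duke Math. J.* **29** 341–346.

Nemirovski, A., Onn, S. and Rothblum, U. G. (2010). Accuracy certificates for computational problems with convex structure. *Math. Oper. Res.* **35** 52–78.

Papaspiliopoulos, O., Stumpf-Fétizon, T. and Weare, J. (2026). Functional estimation of the marginal likelihood. arXiv:2602.07148.

Rado, R. (1946). A theorem on general measure. *J. London Math. Soc.* **21** 291–300.

Roy, V. and Evangelou, E. (2018). Selection of proposal distributions for multiple importance sampling. arXiv:1805.00829.

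Štefankovič, D., Vempala, S. and Vigoda, E. (2009). Adaptive simulated annealing: a near-optimal connection between sampling and counting. *J. ACM* **56**, Article 18.

van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge Univ. Press.

Vardi, Y. (1985). Empirical distributions in selection bias models. *Ann. Statist.* **13** 178–203.

Xu, H. (2019). Optimal measurement network of pairwise differences. arXiv:1906.08599.
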